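# Computing the height of the tower: the length of interactions of safe programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bounds on the length of interactions in arena games are towers of exponentials. They are sharp over classes of strategies, but may overshoot for a given program by many exponentials. We determine the true height of the tower for every program of the safe simply typed λ-calculus, at all orders and with non-determinism. On Church-encoded inputs of size $n$, the worst-case cost is either bounded or lies between $2_k^{\varepsilon n}$ and $2_k^{n^c}$, where $k$ is computable from the program. In particular no intermediate growth rate occurs. A finite weighted automaton, run in linear time, also gives upper and lower estimates of this height for each individual input. The same classification holds for the output size and height of compositions of macro tree transducers. Both the gap and the computability of $k$ fail with local references.

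## 1 Introduction

A simply typed program always terminates, but it may need a tower of exponentials to do so. Schwichtenberg and Beckmann measured this tower for β-reduction [18, 4]. Clairambault measured it for interactions in Hyland–Ong games and for head linear reduction [6, 7]. Aschieri refined the bound by replacing the depth of the arena with the backtracking level of the strategies [3].

These results describe the worst member of a large class. They say much less about a given program. Let $n$ range over Church numerals at type $o\to o$, let $b$ and $e$ be output symbols, and consider

$$\lambda n.\; n\;(\lambda f x.\,f\,(f\,x))\;G\;e,\qquad G\in\{\lambda x.\,b\,e\,e,\ \ \lambda x.\,b\,x\,e,\ \ \lambda x.\,b\,x\,x\}.$$

The three programs have the same type and the same size. Their costs are respectively linear, exponential and doubly exponential. We would like to know the height of the tower for the program in front of us. It is not even clear that there is one, since a program might grow like $n^{\log n}$ or $2^{n^{\log n}}$.

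We prove that every *safe* program has a height, and that this height is computable (Theorem 3). The algorithm also produces a family of inputs on which the height is reached. Safety is the standard restriction that corresponds to higher-order pushdown automata [15] and, in game semantics, to incrementally justified strategies [5]. It puts no bound on the order. It allows Church numerals at all types, and hence the terms that give the lower bound of [6]. We do not settle the case of unsafe terms.

The proof lowers the order one step at a time. Such a step usually determines a quantity only up to an exponential, which is exactly the precision we cannot afford to lose. We replace the cost by *two* quantities of lower order, one that contributes directly and one that contributes through an exponential. Together they determine the height.

**Outline.** Section 2 defines safe programs and their cost. Section 3 turns the cost into a number of paths in a graph, introduces the two quantities, and shows that both are computed at a lower order. Section 4 derives matching upper and lower bounds and applies them to head linear reduction and to transducers. It ends with the counterexamples for local references.

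**Related works.** Dal Lago and Laurent [9] estimate the cost of an individual term precisely, using information that is about as hard to obtain as running the term. For growth as a function of the input, the starting point is Aho and Ullman's polynomial/exponential dichotomy for syntax-directed translations [1]. It corresponds to the deterministic, order-zero case of our counting systems. Engelfriet, Inaba and Maneth decide linear size increase for compositions of macro tree transducers [12]. At arbitrary order, boundedness is decidable even without safety [8], but the reductions used there may lose an exponential at each order. To our knowledge, neither the existence nor the computability of the height was known at arbitrary order.

Several of our tools are classical. The translation $\downarrow$ of Section 3.4 is the YIELD decomposition of Engelfriet and Schmidt [13], used at all orders by Damm [10] and, in graph form, in [15]. Lemma 2 is a quantitative relative of Weber and Seidl's criterion for exponential ambiguity [20].

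## 2 Safe programs and their cost

We write $2_0^x=x$ and $2_{k+1}^x=2^{2_k^x}$. Logarithms are in base two.

### 2.1 Safe terms

Types are built from the ground type $o$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. The order of a term or variable is that of its type.

Terms are η-long, but need not be β-normal. Thus a term of type $o$ has the form $K\,N_1\cdots N_m$, where $K$ is a variable, a constant or an abstraction. A term of any other type is an **abstraction** $\lambda z_1\ldots z_m.\,u$, with $m\geq1$ and $u:o$.

**Definition 1.** A term is **safe** if, for every abstraction $N$ occurring in it, all free variables of $N$ have order at least $\mathrm{ord}(N)$.

In particular, no abstraction in a safe term has a free variable of type $o$. We always list the arguments of a type by non-increasing order. This can be arranged by permuting arguments, which affects neither safety nor cost.

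### 2.2 Cost of a program

Inputs are finite trees $t$ over a finite ranked alphabet $\Sigma$, and $|t|$ is the number of nodes. Words and numerals are special cases. If $a\in\Sigma$ has arity $m_a$, put

$$\mathrm{Tree}[A]=(A^{m_a}\to A)_{a\in\Sigma}\to A.$$

We write $\underline t$ for the η-long Church encoding of $t$ at this type. A **safe program** is a closed safe term $P:\mathrm{Tree}[A]\to o$, for any $A$. Its constants are output symbols $f:o^m\to o$ and a non-deterministic choice $\oplus:o^2\to o$.

We run $P\,\underline t$ on the Krivine machine. A state is a pair $(u,\rho)$, where $u:o$ and $\rho$ maps variables to closures. The transitions are as follows.

- If $u=z\,\vec N$ and $\rho(z)=(\lambda\vec y.\,v,\rho')$, pay one step and go to $(v,\rho'[\vec y:=(\vec N,\rho)])$. The lists may be empty.
- If $u=(\lambda\vec y.\,v)\,\vec N$, go to $(v,\rho[\vec y:=(\vec N,\rho)])$.
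- If $u=u_1\oplus u_2$, go to $(u_1,\rho)$ or to $(u_2,\rho)$.
- If $u=f\,u_1\cdots u_m$, pay one step, output $f$, and run each $(u_i,\rho)$.

Let $\mathrm{cost}_P(t)$ be the largest number of steps paid in a run. It is finite by normalisation. Transitions of the first kind are the steps of head linear reduction. When $P$ is β-normal, they correspond to the hidden moves in the interaction between the strategies of $P$ and $\underline t$ [11].

## 3 Counting systems and graphs

### 3.1 Counting systems

A **counting term** is a term over the constants $\bot,0,1:o$ and $+,\sqcup:o^2\to o$. Its value $[\![M]\!]$ is taken in the full type hierarchy over $\mathbb N_\bot=\mathbb N\cup\{-\infty\}$. The constant $\bot$ denotes $-\infty$, and $\sqcup$ denotes the maximum.

**Definition 2.** A **counting system** over $\Sigma$ consists of the following data.

- Finitely many **registers** $i$, each with a type $A_i$.
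- For each $a\in\Sigma$ and each register $i$, a closed safe counting term $M_{a,i}:A_i$. It may use extra constants $r_{j,l}:A_l$, standing for register $l$ of the $j$-th child.
- A closed safe counting term $M:o$. It may use extra constants $r_l:A_l$, standing for register $l$ of the root.

The **order** of the system is the largest order of a register.

For $t=a(t_1,\ldots,t_m)$, let $M_{t,i}$ be $M_{a,i}$ with each $r_{j,l}$ replaced by $M_{t_j,l}$. Let $M_t$ be $M$ with each $r_l$ replaced by $M_{t,l}$. The substituted terms are closed, so $M_t$ is safe. The system **computes** the function $F(t)=\max(0,[\![M_t]\!])$, and we use the same letter for both.

**Lemma 1.** *From a safe program $P$ one can construct a counting system that computes $\mathrm{cost}_P$.*

*Proof.* Define $N^\bullet$ by making three replacements throughout $N$:

- a ground subterm $z\,\vec N$ headed by a variable becomes $1+z\,\vec N$;
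- $f\,u_1\cdots u_m$ becomes $1+u_1+\cdots+u_m$;
- $\oplus$ becomes $\sqcup$.

This preserves safety. Give a state $(u,\rho)$ the value of $u^\bullet$ under the values of the closures in $\rho$. For each of the four transitions, this value satisfies the same equation as the largest remaining cost. By induction on the finite tree of all transitions, $\mathrm{cost}_P(t)=[\![P^\bullet\,\underline t^\bullet]\!]$.

It remains to build $\underline t^\bullet$ in a register of type $\mathrm{Tree}[A]$. Writing $\eta(y)$ for the η-long form of a variable, take

$$M_a=\lambda\vec c\,\vec y.\;1+c_a\,(r_1\,\vec c\,)\cdots(r_m\,\vec c\,)\;\eta(\vec y)^\bullet,\qquad M=P^\bullet\,r .$$

Complete these terms to η-long form without adding any further $1$. They are safe, because each variable in $\vec c$ has order at least $\mathrm{ord}(A)$. By induction on $t$, the register holds a term βη-equal to $\underline t^\bullet$. ∎

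### 3.2 Forks and chains

A **counting graph** $G$ is a finite rooted acyclic graph with three kinds of nodes:

- leaves, labelled $\bot$, $0$ or $1$;
- **wires**, with one outgoing edge;
- nodes labelled $+$ or $\sqcup$, with two outgoing edges, which may have the same target.

The graph is evaluated in $\mathbb N_\bot$, a wire taking the value of its successor. Let $V(G)$ be the maximum of $0$ and the value of the root.

A **choice** deletes one outgoing edge of each $\sqcup$-node, in such a way that no $\bot$-leaf remains reachable from the root. The following notions are relative to a choice.

- A node is **live** if it lies on a path from the root to a $1$-leaf.
- A **fork** is a live $+$-node whose two edges both lead to live nodes.
- A **chain** is a set of live nodes such that, for any two of them, there are at least two distinct paths from one to the other.

Let $\mathrm{fk}(G)$ be the largest number of forks under any choice. Let $\mathrm{ch}(G)$ be the largest size of a chain under any choice. Both are $0$ if there is no choice.

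**Lemma 2 (Path lemma).** *For every counting graph $G$,*

$$\mathrm{fk}(G)\;\leq\;V(G)\;\leq\;(\mathrm{fk}(G)+1)^{\mathrm{ch}(G)}.$$

*If $\mathrm{ch}(G)\geq1$, then also $V(G)\geq2^{\mathrm{ch}(G)-1}$.*

*Proof.* Under any choice, the number $v$ of paths from the root to $1$-leaves is at most $V(G)$. If $V(G)\geq1$, keeping a successor of largest value at each $\sqcup$-node gives a choice with $v=V(G)$. So it suffices to prove the inequalities for a fixed choice with $v\geq1$. Let $w$ be its number of forks, and discard all nodes that are not live.

The unfolding of the remaining graph is a tree with $v$ leaves, hence with $v-1$ binary nodes. Every fork occurs among these, so $w<v$. A chain of size $h$ is linearly ordered by reachability, with at least two paths between consecutive elements. Hence $v\geq2^{h-1}$.

For the upper bound, let $h(y)$ be the largest size of a chain whose first element is $y$. We prove by induction on $h(y)$ that at most $(w+1)^{h(y)}$ paths lead from $y$ to a leaf.

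Let $T$ be the set of nodes reached from $y$ by exactly one path. These paths stay inside $T$, so $T$ is a tree with root $y$. Cut each path from $y$ to a leaf just after its first edge that leaves $T$, if there is one. The resulting initial segments form a tree that branches only at forks, and at each fork at most once. So there are at most $w+1$ segments.

A segment that leaves $T$ ends at a node $y'$ reached from $y$ by two paths. Then $y$ can be added to any chain that starts at $y'$, so $h(y')<h(y)$. Each segment therefore has at most $(w+1)^{h(y)-1}$ completions. ∎

### 3.3 Max-plus automata

A **max-plus automaton** is a non-deterministic finite tree automaton whose transitions $a(q_1,\ldots,q_m)\to q$ carry weights in $\mathbb N$. Its value on a tree is the largest total weight of an accepting run, or $0$ if there is none. This value is $O(|t|)$ and is computed with $O(|t|)$ arithmetic operations. The disjoint union of two automata computes the maximum of their values.

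A map $t\mapsto G(t)$ from trees to counting graphs is **definable** if two conditions hold. The nodes of $G(t)$ are pairs of a node of $t$ and an index from a fixed finite set. The nodes, root, labels and edges of $G(t)$ are given by monadic second-order (MSO) formulas over $t$.

**Lemma 3.** *If $G$ is definable, one can construct max-plus automata computing $\mathrm{fk}(G(t))$ and $\mathrm{ch}(G(t))$.*

*Proof.* A choice is described by the set of $\sqcup$-nodes that keep their left edge. Reachability under it is MSO-definable, and so are liveness and being a fork. There are two paths from $y$ to $y'$ exactly when $y$ reaches a $+$-node from both of whose edges $y'$ can be reached. Hence "$X$ is a set of forks under some choice" and "$X$ is a chain under some choice" are MSO properties of $(t,X)$.

By the theorem of Thatcher and Wright [19], each property is recognised by a computable tree automaton that reads $t$ with the elements of $X$ marked. As in [2], erase the marks from each transition and give it their number as its weight. The resulting automaton computes the largest $|X|$. ∎

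**Lemma 4.** *It is decidable whether a max-plus automaton $\Delta$ is bounded. If it is not, one can compute one-hole contexts $C,D$ and a tree $s$ such that $\Delta(C[D^n[s]])\geq n$ for all $n$.*

*Proof.* A *loop* of a run is the part lying between two nodes of one branch that carry the same state, side subtrees included. If some accepting run has a loop of positive weight, repeating it gives $C$, $D$ and $s$.

Otherwise, loops can be removed from accepting runs without changing their weight. Every weight is then attained on a tree whose height is at most the number of states, so $\Delta$ is bounded.

The trees with an accepting run containing a positive loop form an effectively regular set. Its emptiness is decidable, and a member can be found if there is one. ∎

### 3.4 Lowering the order

It is convenient to regard max-plus automata as the **systems of order $-1$**.

**Proposition 1 (Reduction).** *From a counting system $F$ of order $r\geq0$ one can construct systems $F^{\mathrm{fk}}$ and $F^{\mathrm{ch}}$ of order $r-1$ such that, for every input $t$,*

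$$F^{\mathrm{fk}}(t)\;\leq\;F(t)\;\leq\;(F^{\mathrm{fk}}(t)+1)^{F^{\mathrm{ch}}(t)},$$

*and $F(t)\geq2^{F^{\mathrm{ch}}(t)-1}$ whenever $F^{\mathrm{ch}}(t)\geq1$.*

*Proof.* We construct graphs $G_t$ with $V(G_t)=F(t)$, and systems of order $r-1$ computing $\mathrm{fk}(G_t)$ and $\mathrm{ch}(G_t)$. Lemma 2 then gives the inequalities.

Suppose first that $r=0$. The normal forms of $M$ and of the $M_{a,i}$ are first-order expressions in the constants. Take a copy of each $M_{a,i}$ for every $a$-labelled node of $t$, and a copy of $M$ for the root. Turn each register constant into a wire to the expression it stands for. This gives a definable graph $G_t$ with $V(G_t)=F(t)$, and Lemma 3 applies.

Now let $r\geq1$. Let $p$ bound the number of ground arguments of every type occurring in the system.

*Step 1: let-terms.* A **let-term** is a tree over the following alphabet:

- leaves $x_1,\ldots,x_p,\bot,0,1$;
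- binary symbols $+$ and $\sqcup$;
- for each $0\leq k\leq p$, a symbol $\mathsf{let}_k$ of arity $k+1$.

A let-term denotes a function $\mathbb N_\bot^p\to\mathbb N_\bot$. The leaf $x_i$ is the $i$-th projection, the counting constants act pointwise, and

$$\mathsf{let}_k(v,u_1,\ldots,u_k)(\vec x)=v\bigl(u_1(\vec x),\ldots,u_k(\vec x),-\infty,\ldots,-\infty\bigr).$$

The *value* of a let-term is the value of this function at $(-\infty,\ldots,-\infty)$.

The graph $G(U)$ of a let-term $U$ has the same nodes as $U$. Counting constants keep their edges. A $\mathsf{let}$-node is a wire to its first child. For a leaf $x_i$, find the nearest ancestor $\mathsf{let}_k(v,u_1,\ldots,u_k)$ such that the leaf lies in $v$, and make the leaf a wire to $u_i$. If there is no such ancestor, or if $i>k$, label the leaf $\bot$.

Every edge goes forward in the preorder of $U$, so $G(U)$ is acyclic. Its root has the value of $U$. The description just given is in MSO. By Lemma 3, max-plus automata on let-terms compute $\mathrm{fk}(G(U))$ and $\mathrm{ch}(G(U))$.

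*Step 2: producing a let-term at order $r-1$.* Every type has the form $A=B_1\to\cdots\to B_l\to o^k\to o$, where no $B_j$ is $o$. Put

$$A^\downarrow=B_1^\downarrow\to\cdots\to B_l^\downarrow\to o .$$

Then $\mathrm{ord}(A^\downarrow)=\max(\mathrm{ord}(A)-1,0)$.

By safety, no abstraction has a free ground variable. We may therefore name the ground variables of *every* abstraction $x_1,\ldots,x_k$ without causing capture. The translation $\downarrow$ turns these variables into the leaves $x_i$. It commutes with the counting constants, and gives every other variable or register constant of type $A$ the type $A^\downarrow$. The remaining clauses are

$$(\lambda\vec z\,x_1\ldots x_k.\,u)^\downarrow=\lambda\vec z.\,u^\downarrow,$$

$$(K\,\vec N\,u_1\cdots u_k)^\downarrow=\mathsf{let}_k\,(K^\downarrow\,\vec N^\downarrow)\;u_1^\downarrow\cdots u_k^\downarrow .$$

Here $K$ is an abstraction, a register constant or a non-ground variable, and $\vec N$ lists its non-ground arguments. The result is η-long. It is safe, because every remaining variable and every remaining abstraction has lost exactly one order.

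To check that values are preserved, interpret the translated terms with $o$ denoting the set of functions $\mathbb N_\bot^p\to\mathbb N_\bot$. Relate $\varphi$ of type $A^\downarrow$ to $g$ of type $A$ when, for all related arguments $\vec\beta$ and $\vec b$ and all $\vec x\in\mathbb N_\bot^p$,

$$(\varphi\,\vec\beta\,)(\vec x)=g\;\vec b\;x_1\cdots x_k .$$

Fix related values for the non-ground variables and the register constants. We prove two statements by simultaneous induction on terms.

1. For $u:o$, the element $[\![u^\downarrow]\!](\vec x)$ is the value of $u$ when its ground variables are set to $\vec x$.
2. For an abstraction $N$, the values $[\![N^\downarrow]\!]$ and $[\![N]\!]$ are related.

Statement 1 is immediate for ground variables and counting constants. For an application, it follows from the definition of $\mathsf{let}_k$ and the relation for $K$ and $\vec N$. Statement 2 is statement 1 for the body of $N$, since $N$ has no free ground variable.

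Consequently the normal form $U_t$ of $M_t^\downarrow$ is a let-term with value $[\![M_t]\!]$. Put $G_t=G(U_t)$.

*Step 3: running an automaton inside the term.* Let $\mathcal A$ be either automaton of Step 1, with set of states $Q$. Associate with a let-term the vector in $\mathbb N_\bot^Q$ that gives, for each $q$, the largest weight of a run ending in $q$. This is an interpretation of the alphabet of let-terms, and we write it out by components.

Replace each variable or register constant $z$ by a family $(z_q)_{q\in Q}$, and each term $N$ by a family $(N_q)_{q\in Q}$. Writing $\overline N$ for the list of all components of $N$, put

$$(\lambda z_1\ldots z_m.\,u)_q=\lambda\overline{z_1}\ldots\overline{z_m}.\,u_q,\qquad (K\,N_1\cdots N_m)_q=K_q\,\overline{N_1}\cdots\overline{N_m}.$$

For a symbol $a$ of the alphabet of let-terms, put

$$(a\,u_1\cdots u_m)_q=\bigsqcup\bigl(w+(u_1)_{q_1}+\cdots+(u_m)_{q_m}\bigr).$$

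The join ranges over the transitions $a(q_1,\ldots,q_m)\to q$, and $w$ is the weight of the transition. An empty join is $\bot$.

This translation only repeats arguments, so it preserves orders and safety. It is the curried form of the interpretation of $o$ by $\mathbb N_\bot^Q$. Hence $[\![(M_t^\downarrow)_q]\!]$ is the largest weight of a run of $\mathcal A$ on $U_t$ that ends in $q$.

Both translations commute with the substitution of closed terms for register constants. So the terms $(M_{a,i}^\downarrow)_q$ define a counting system with registers $(i,q)$, which has order $r-1$. As its final term take the join of the $(M^\downarrow)_q$ over the accepting states $q$. This system computes $\mathcal A(U_t)$, which is $\mathrm{fk}(G_t)$ or $\mathrm{ch}(G_t)$ according to the automaton chosen. ∎

## 4 Length of interactions

Iterating Proposition 1 produces max-plus automata on the input. We group them by the number of times a chain was taken, since each such step accounts for one exponential.

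**Definition 3.** The **gauges** of a system $F$ are max-plus automata $\Delta_0^F,\Delta_1^F,\ldots$, defined by induction on the order. At order $-1$, put $\Delta_0^F=F$ and $\Delta_k^F=0$ for $k\geq1$. At order $r\geq0$, put

$$\Delta_0^F=\Delta_0^{F^{\mathrm{fk}}},\qquad \Delta_k^F=\max\bigl(\Delta_k^{F^{\mathrm{fk}}},\,\Delta_{k-1}^{F^{\mathrm{ch}}}\bigr)\quad(k\geq1).$$

The gauges are computable from $F$, and $\Delta_k^F=0$ for $k>r+1$.

### 4.1 Upper bound

**Theorem 1 (Upper bound).** *Let $F$ be a system and let $L$ be any set of inputs.*

1. *If all gauges of $F$ are bounded on $L$, then $F$ is bounded on $L$.*
2. *If $k\geq0$ and $\Delta_j^F$ is bounded on $L$ for all $j>k$, then there is a constant $c$ such that, for all $t\in L$,*

$$F(t)\leq 2_k^{\,m^c},\qquad\text{where } m=\Delta_k^F(t)+\log|t|+2 .$$

*Proof.* We use induction on the order. At order $-1$, part 1 and the case $k=0$ of part 2 hold because $F=\Delta_0^F$. For $k\geq1$ we have $F(t)=O(|t|)$, which is at most $2^{m^c}$ for a suitable $c$.

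At order $r\geq0$ we use the inequality $F\leq(F^{\mathrm{fk}}+1)^{F^{\mathrm{ch}}}$ of Proposition 1. In part 1, all gauges of $F^{\mathrm{fk}}$ and $F^{\mathrm{ch}}$ are bounded on $L$. So both functions are bounded on $L$, and so is $F$.

In part 2, the gauges of $F^{\mathrm{fk}}$ above $k$ and those of $F^{\mathrm{ch}}$ above $k-1$ are bounded on $L$. If $k=0$, then $F^{\mathrm{ch}}$ is bounded on $L$ by part 1. Also $F^{\mathrm{fk}}$ is at most polynomial in $m$, and hence so is $F$.

If $k\geq1$, the induction hypothesis gives $c\geq1$ such that

$$F^{\mathrm{fk}}(t)\leq2^a\quad\text{and}\quad F^{\mathrm{ch}}(t)\leq a,\qquad\text{where } a=2_{k-1}^{\,m^c}\geq2 .$$

Thus $F(t)\leq2^{a(a+1)}\leq2^{a^3}$. An induction on $j$ shows that $(2_j^x)^3\leq2_j^{x^3}$ for $x\geq2$. Therefore $F(t)\leq2_k^{\,m^{3c}}$. ∎

### 4.2 Lower bound

**Theorem 2 (Lower bound).** *Let $F$ be a system and let $t$ be an input. If $\delta=\Delta_k^F(t)>k$, then $F(t)\geq2_k^{\,\delta-k}$.*

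*Proof.* We use induction on the order. At order $-1$ the hypothesis forces $k=0$, and then $F(t)=\delta$.

At order $r\geq0$ there are two cases. If $\delta=\Delta_k^{F^{\mathrm{fk}}}(t)$, we conclude from $F\geq F^{\mathrm{fk}}$. Otherwise $k\geq1$ and $\delta=\Delta_{k-1}^{F^{\mathrm{ch}}}(t)$, so

$$F^{\mathrm{ch}}(t)\;\geq\;2_{k-1}^{\,\delta-k+1}\;\geq\;2_{k-1}^{\,\delta-k}+1 .$$

Proposition 1 now gives $F(t)\geq2^{F^{\mathrm{ch}}(t)-1}\geq2_k^{\,\delta-k}$. ∎

### 4.3 Application to head linear reduction

**Theorem 3 (Height of the tower).** *Let $F$ be the cost of a safe program, or more generally the function computed by a counting system. It is decidable whether $F$ is bounded. If it is not, one can compute an integer $k\geq0$ and a max-plus automaton $\Delta$ with the following properties, for some constants $\varepsilon,c>0$.*

1. *For all sufficiently large $n$,*

$$2_k^{\,\varepsilon n}\;\leq\;\max_{|t|\leq n}F(t)\;\leq\;2_k^{\,n^c}.$$

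*The lower bound is attained on a computable family of inputs $C[D^j[s]]$.*

2. *For every input $t$,*

$$F(t)\leq2_k^{\,(\Delta(t)+\log|t|+2)^c},$$

*and $F(t)\geq2_k^{\,\Delta(t)-k}$ whenever $\Delta(t)>k$.*

*Proof.* By Lemma 1 we may start from a counting system. Compute its gauges, and use Lemma 4 to decide which of them are bounded. If all are, then $F$ is bounded by Theorem 1.

Otherwise let $\Delta=\Delta_k^F$ be the unbounded gauge of largest index. Part 2 follows from Theorems 1 and 2. The upper bound of part 1 follows because $\Delta(t)=O(|t|)$. Lemma 4 gives inputs $t_j=C[D^j[s]]$ of size $O(j)$ with $\Delta(t_j)\geq j$. Hence $F(t_j)\geq2_k^{\,j-k}$ for $j>k$. This gives the lower bound, and shows that $F$ is unbounded. ∎

We call $k$ the **height** of $F$. A safe program that is not polynomial thus needs at least $2^{\varepsilon n}$ steps in the worst case. One that is not bounded by any $2^{n^c}$ needs at least $2^{2^{\varepsilon n}}$ steps, and so on.

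**Corollary 1.** *Theorem 3 also holds for each of the following quantities.*

1. *The number of head linear steps of a safe program before its first output, and the largest size or height of its output.*
2. *The size or height of the output of a composition of total deterministic macro tree transducers.*
3. *The cost of the members of a regular set of ground, well-typed applicative combinations of finitely many closed safe terms.*
4. *The cost of a safe program that has fixed point operators but no $\oplus$, on the inputs where it terminates.*

*In items 3 and 4, excluded inputs are given the value $0$.*

*Proof.* In each case we exhibit a counting system.

(1) Modify the translation $\bullet$. For the first quantity, replace $f\,u_1\cdots u_m$ by $0$. For output size, omit the $1$ added at variables. For output height, also combine the arguments of $f$ with $\sqcup$ instead of $+$.

(2) Engelfriet and Vogler [14] prove that such a composition is effectively a total deterministic high-level tree transducer. Once empty parameter lists are padded with dummies, such a transducer has the form of Definition 2, with output symbols in place of counting constants. Interpret the output symbols as in (1).

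(3) Take the combination itself as the input tree. Use one register for each of the finitely many types that can occur. A generator $N$ sets the register of its type to $N^\bullet$, and an application node applies a register of its first child to a register of its second child. Unused registers are set to $\lambda\vec y.\bot$.

To restrict to a regular set, add a ground register for each state of an automaton recognising it. This register holds $0$ if the state can be reached and $-\infty$ otherwise. Add the join of the accepting registers to the final term.

(4) Interpret the program in the finite monotone model over $\bot<\top$, with output symbols as conjunctions. By computational adequacy [17], the run on $t$ terminates exactly when $P\,\underline t$ has value $\top$. Choose $h$ so large that the iteration for each fixed point in $P$ converges within $h$ steps in this model. The number $h$ depends only on the types.

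Apply $\bullet$, and then replace each fixed point operator by the safe term $\lambda g.\,g^h(\lambda\vec y.\bot)$, made η-long with no further $1$. This replacement does not change the value in the finite model. On a terminating input, the unrolled program therefore never reaches $\bot$, and it has the original cost. On any other input it reaches $\bot$ and has value $-\infty$. ∎

Item 3 bears on a question raised at the end of [6], about disciplines that restrict complexity. For any discipline over safe combinators that a finite automaton can check, the exact height of its worst case is computable.

### 4.4 Local references

The bounds of [6] also cover ground references. Theorem 3 does not extend to them, even at a low order. Consider recursion-free Idealized Algol, with commands, Booleans and a binder $\mathsf{new}$ for local Boolean variables. Commands and Booleans count as types of order $0$, and safety concerns λ-abstractions as before.

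**Proposition 2.** *For safe programs with local Boolean references that iterate a numeral at a first-order type, it is undecidable whether the cost is polynomial. One such program has cost $2^{\Theta(\log^2n)}$.*

*Proof.* Represent a counter by three ground arguments $(i,d,z)$: an increment command, a decrement command and a zero test. Let $\gamma$ be a fixed list of such triples, and let $A$ be the type of commands with parameters $\gamma$. The input $n$ is a numeral at type $A$.

Let $E=\lambda k\,\gamma.\ \mathsf{new}\ \vec b:=\mathsf{false}\ \mathsf{in}\ k\,\gamma'$, with one cell $b$ for each triple. In $\gamma'$, the triple $(i,d,z)$ is replaced by

$$(\mathsf{if}\ b\ \mathsf{then}\ i\ \mathsf{else}\ b:=\mathsf{true},\quad \mathsf{if}\ z\ \mathsf{then}\ b:=\mathsf{false}\ \mathsf{else}\ d,\quad \mathsf{not}\ b).$$

This increases the capacity of each counter by one. Let $\gamma_0$ consist of triples $(\mathsf{skip},\mathsf{skip},\mathsf{true})$. Then $n\,E\,k_0\,\gamma_0$ runs $k_0$ with counters of capacity $n$, whose operations have cost polynomial in $n$.

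Let $\mathit{step}$ perform one instruction of a counter machine, whose control state is kept in further counters. Inside $k_0$, the command

$$n\;(\lambda k\,\gamma.\ \mathit{step}\,\gamma;\ k\,\gamma)\;(\lambda\gamma.\,\mathsf{skip})\;\gamma$$

simulates $n$ instructions at polynomial cost. If the machine has halted by then, let $k_0$ continue with $n\,(\lambda k\,\gamma.\ k\,\gamma;\,k\,\gamma)\,(\lambda\gamma.\,\mathsf{skip})\,\gamma$, which costs at least $2^n$. The whole program is safe. Its cost is polynomial exactly when the machine never halts.

For the second claim, simulate a machine whose $j$-th phase doubles one counter and adds $j$ to another counter $(i,d,z)$. After $n$ instructions the latter holds a value $v=\Theta(\log^2n)$. Continue with

$$n\;\bigl(\lambda k\,\gamma.\ \mathsf{if}\ z\ \mathsf{then}\ \mathsf{skip}\ \mathsf{else}\ (d;\ k\,\gamma;\ k\,\gamma;\ i)\bigr)\;(\lambda\gamma.\,\mathsf{skip})\;\gamma .$$

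The total cost lies between $2^v$ and $2^v n^{O(1)}$. ∎

## 5 Conclusion & future work

Every safe program of unbounded cost has an exact height, and finite automata on the input determine it. Non-determinism does not disturb this classification, whereas local references destroy it. The worst-case bounds of [6] treat these two effects alike.

Two questions remain. The first is whether Theorem 3 holds for all simply typed terms. Lemma 2 holds for every acyclic graph, and safety is used only in Proposition 1, to name all ground variables with a fixed finite alphabet. Without safety, a closure may capture unboundedly many ground variables, and the let-terms no longer record where they are bound. Unsafe recursion schemes are strictly more expressive than safe ones [16], so a new argument is likely to be needed.

The second question is the polynomial at the top of the tower. Theorem 3 places it between $\varepsilon n$ and $n^c$, and our method does not determine its degree.

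## References

1. A. V. Aho and J. D. Ullman. Translations on a context free grammar. *Information and Control* 19, 1971.
2. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *Journal of Algorithms* 12, 1991.
3. F. Aschieri. Game semantics and the geometry of backtracking: a new complexity analysis of interaction. *Journal of Symbolic Logic* 82, 2017. arXiv:1511.06260.
4. A. Beckmann. Exact bounds for lengths of reductions in typed λ-calculus. *Journal of Symbolic Logic* 66, 2001.
5. W. Blum and C.-H. L. Ong. The safe lambda calculus. *Logical Methods in Computer Science* 5, 2009.
6. P. Clairambault. Estimation of the length of interactions in arena game semantics. *FoSSaCS*, 2011. arXiv:1112.3053.
7. P. Clairambault. Bounding linear head reduction and visible interaction through skeletons. *Logical Methods in Computer Science* 11, 2015. arXiv:1503.04034.
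8. L. Clemente, P. Parys, S. Salvati and I. Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. *LICS*, 2016.
9. U. Dal Lago and O. Laurent. Quantitative game semantics for linear logic. *CSL*, 2008.
10. W. Damm. The IO- and OI-hierarchies. *Theoretical Computer Science* 20, 1982.
11. V. Danos, H. Herbelin and L. Regnier. Game semantics and abstract machines. *LICS*, 1996.
12. J. Engelfriet, K. Inaba and S. Maneth. Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity. *Acta Informatica* 58, 2021.
13. J. Engelfriet and E. M. Schmidt. IO and OI. I. *Journal of Computer and System Sciences* 15, 1977.
14. J. Engelfriet and H. Vogler. High level tree transducers and iterated pushdown tree transducers. *Acta Informatica* 26, 1988.
15. T. Knapik, D. Niwiński and P. Urzyczyn. Higher-order pushdown trees are easy. *FoSSaCS*, 2002.
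16. P. Parys. On the expressive power of higher-order pushdown systems. *Logical Methods in Computer Science* 16, 2020.
17. G. D. Plotkin. LCF considered as a programming language. *Theoretical Computer Science* 5, 1977.
18. H. Schwichtenberg. Complexity of normalization in the pure typed lambda-calculus. *The L. E. J. Brouwer Centenary Symposium*, 1982.
19. J. W. Thatcher and J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Mathematical Systems Theory* 2, 1968.
20. A. Weber and H. Seidl. On the degree of ambiguity of finite automata. *Theoretical Computer Science* 88, 1991.
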